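\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{metathm}{Theorem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\sys}{\widehat}

\begin{document}

\title{Systolizing buildings with subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the theorems of Przytycki and Schwer on systolizations of buildings of ranks $3$ and $4$. One construction covers both theorems, and it works in every higher rank as well.
\end{abstract}
\maketitle

\section{Introduction}

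Call a simplicial complex \emph{$6$--large} if it is flag and each of its cycles of length $4$ or $5$ has a diagonal. Following Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and Haglund \cite{H}, a connected, simply-connected complex with $6$--large vertex links is called \emph{systolic}, and so is a group with a geometric (proper and cocompact) action on such a complex.

Przytycki and Schwer \cite{PS} showed that many buildings become systolic after a bounded thickening. We use their terminology. Panels of buildings lie in finitely many chambers. The \emph{Coxeter realization} of a building is its standard simplicial complex $X$. The \emph{Davis realization} $X_D$ is the full subcomplex of the barycentric subdivision $X'$ spanned by the simplices with spherical residue. A \emph{systolization} of either realization is a systolic complex containing it, such that the inclusion is a quasi-isometry of $1$--skeleta and the action of the type preserving automorphism group extends.

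We prove the following.

\begin{metathm}\label{thm:main}
Let $(W,S)$ be a Coxeter system of finite rank $\geq 3$, with exponents $m_{qr}\in\{2,3,\ldots,\infty\}$. Assume that at most one exponent equals~$2$, and that
\begin{equation}\label{eq:hyp}
m_{st}=2\quad\Longrightarrow\quad \max(m_{rs},m_{rt})\geq 6\ \text{ for all } r\in S-\{s,t\}.
\end{equation}
Then both realizations of every building of type $W$ have systolizations. Every group with a geometric, type preserving action on the Davis realization is systolic. In particular $W$ is systolic.
\end{metathm}

This contains the two systolization theorems of \cite{PS}, numbered 1 and 3 there.

\begin{metathm}[Przytycki--Schwer]\label{thm:PS}
The conclusions of Theorem~\ref{thm:main} hold if $W$ has finite exponents and either
\begin{enumerate}[label={\upshape(\roman*)}]
\item $W$ has rank $3$ and is not of type $(2,4,4)$, $(2,4,5)$ or $(2,5,5)$, or
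\item $W$ has rank $4$, at most one exponent is $2$, and no special subgroup of rank $3$ is finite or of one of these three types.
\end{enumerate}
\end{metathm}

In case (i) we have $X_D=X'$, so the statement about groups covers geometric, type preserving actions on $X$ itself.

The proof in \cite{PS} treats the two ranks separately. In rank $4$ it distinguishes two kinds of diagrams and analyses each kind of edge link. It controls the new edges by convexity in a CAT(0) metric, which rests on a classification of short geodesics in piecewise spherical complexes.

Our proof has three ingredients. First, we add edges between vertices of one type only, and we list the simplices instead of passing to a flag completion. Flagness then comes from the local-to-global theorem for systolic complexes. Second, a double coset computation shows that the simplices responsible for a given new edge form a tree. Third, links are nerves. Those of corank $\geq 3$ are simply-connected and are handled by induction. The others that we need are nerves of short subtrees in a graph of large girth, and a single lemma shows that all these are $6$--large. We use no result of \cite{PS} in the proof.

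Several ideas come from earlier work. Joining vertices of equal type across a residue of rank $2$, and using the face complex for the Davis realization, are ideas of \cite{PS}. Our new edges are of the kinds called friends and acquaintances there. Nerves were used to produce systolic complexes by Wise \cite{Wise} and by Osajda and Prytu\l a \cite{OP}. Induction on the rank through simply-connected links is how Cumplido, Martin and Vaskou \cite{CMV} treat Artin complexes with all exponents $\geq 3$.

\medskip

\noindent\textbf{Organization.} Section~\ref{sec:criteria} collects general criteria for simplicial complexes. Section~\ref{sec:constr} defines the thickening, and Section~\ref{sec:edges} studies its new edges. The Coxeter realization is systolized in Section~\ref{sec:links} and the Davis realization in Section~\ref{sec:Davis}.

\medskip

\noindent\textbf{Discussion of assumptions.} Condition~\eqref{eq:hyp} excludes exactly the special subgroups of types $(2,p,q)$ with $3\leq p\leq q\leq 5$. For $p=3$ these are finite, and the other three are the types listed in Theorem~\ref{thm:PS}. Hence Theorem~\ref{thm:main} implies Theorem~\ref{thm:PS} for infinite $W$. If $W$ is finite, then so are both realizations, and the simplex on the vertex set is a systolization. The groups in question are then finite, hence systolic. So it remains to prove Theorem~\ref{thm:main}, whose hypotheses force $W$ to be infinite.

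The three exceptional triangle groups are known not to be systolic, by \cite[Thm~2]{PS} and \cite{KSS} (see also \cite{Wilks}). We do not reprove this. Since systolicity passes to finitely presented subgroups \cite{HMP,Za}, they cannot be allowed as special subgroups in Theorem~\ref{thm:main}.

\section{Criteria for $6$--largeness}\label{sec:criteria}

We identify a simplex with its finite set of vertices. The link of the empty simplex is the whole complex. Full subcomplexes of a $6$--large complex, and in particular its links, are $6$--large. We use the following basic fact, in which flagness is part of the conclusion.

\begin{thm}[{\cite[Prop~1.4]{JS}}]\label{thm:JS}
A connected, simply-connected simplicial complex with $6$--large vertex links is $6$--large.
\end{thm}

The \emph{nerve} of a family $(K_u)$ of nonempty subcomplexes of a complex $K$ has the indices $u$ as vertices. Finitely many indices span a simplex if the corresponding subcomplexes have a common vertex. All our nerves arise as follows.

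\begin{rem}\label{rem:nerve}
Suppose that a complex $N$ is the union of simplices $N_p$ indexed by the vertices $p$ of a complex $K$. For a vertex $u$ of $N$, let $K_u\subset K$ be the full subcomplex spanned by $\{p: u\in N_p\}$. Then $N$ is the nerve of $(K_u)$.
\end{rem}

The first criterion is a variant of the classical fact that intersection graphs of subtrees of a tree are chordal \cite{Ga}.

\begin{lemma}\label{lem:trees}
Let $\Gamma$ be a graph without cycles of length $\leq 5D$. The nerve of any family of subtrees of $\Gamma$ of diameter $\leq D$ is $6$--large.
\end{lemma}

\begin{proof}
Let $T_1,\ldots,T_n$ be such subtrees, where $3\leq n\leq 5$, and suppose that there are vertices $p_i\in T_i\cap T_{i+1}$, with indices modulo $n$. Let $\gamma_i$ be the path in $T_i$ from $p_{i-1}$ to $p_i$. The union of the $\gamma_i$ is connected and has at most $5D$ edges, so it is a tree. If $n\geq 4$ and $\gamma_1,\gamma_3$ are disjoint, then an edge of this tree separates them. That edge lies in $\gamma_2$ and in one of $\gamma_4,\ldots,\gamma_n$. Hence cycles of length $4$ and $5$ in the nerve have diagonals.

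If $n=3$, then the median of $p_1,p_2,p_3$ lies in $T_1\cap T_2\cap T_3$. Now let $T_1,\ldots,T_k$ be pairwise intersecting subtrees of diameter $\leq D$. Each $T_i\cap T_k$ is again such a subtree, as there are no cycles of length $\leq 2D$. These subtrees intersect pairwise by the case $n=3$. By induction on $k$, the $T_i$ have a common vertex. Thus the nerve is flag.
\end{proof}

The second criterion is an easy part of the nerve theorem (compare \cite{Bj}).

\begin{lemma}\label{lem:pi1}
If a connected, simply-connected complex $K$ is the union of connected subcomplexes $K_u$, then their nerve $N$ is connected and simply-connected.
\end{lemma}

\begin{proof}
Connectedness is clear. For each simplex $\alpha$ of $K$ choose an index $f(\alpha)$ with $\alpha\subset K_{f(\alpha)}$. This defines a simplicial map $f\colon K'\to N$ on the barycentric subdivision, sending each $K_u$ into the closed star of $u$. Given an edge-loop $u_1\ldots u_n$ in $N$, choose vertices $p_i\in K_{u_i}\cap K_{u_{i+1}}$ and paths $\gamma_i\subset K_{u_i}$ from $p_{i-1}$ to $p_i$. The path $f(\gamma_i)$ lies in the star of $u_i$, and $f(p_i),u_i,u_{i+1}$ span a simplex. So the loop is freely homotopic to $f(\gamma_1\cdots\gamma_n)$, which is null-homotopic.
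\end{proof}

The \emph{face complex} $K^f$ has the nonempty simplices of $K$ as vertices. Finitely many of them span a simplex if their union is a simplex of $K$. The last criterion is due to Haglund \cite[Prop~B.1]{JS3}. We include a proof.

\begin{lemma}\label{lem:face}
If $K$ is $6$--large, then so is $K^f$.
\end{lemma}

\begin{proof}
Since $K$ is flag, so is $K^f$. Write $\sigma\sim\sigma'$ if $\sigma\cup\sigma'$ is a simplex. Suppose that $\sigma_1\ldots\sigma_n$ is a cycle without diagonals, where $n\in\{4,5\}$. Take $n$ minimal, and then $\sum|\sigma_i|$ minimal. As $K$ is $6$--large, we can assume that $\sigma_1$ is not a vertex. By flagness there are vertices $u,u'\in\sigma_1$ with $u\not\sim\sigma_3$ and $u'\not\sim\sigma_{n-1}$. By minimality, replacing $\sigma_1$ with $u$ or with $u'$ does not give a cycle without diagonals. Hence $n=5$, $u\sim\sigma_4$ and $u'\sim\sigma_3$. Then $uu'\sigma_3\sigma_4$ is a shorter cycle without diagonals, contradiction.
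\end{proof}

\section{The construction}\label{sec:constr}

Let $W$ be as in Theorem~\ref{thm:main}, and let $X$ be the Coxeter realization of a building of type $W$. A chamber has one vertex of each type $q\in S$, called its \emph{$q$--vertex}. The \emph{cotype} of a simplex is the set of types that it misses, and its \emph{corank} is the size of that set. A \emph{$q$--panel} is a simplex of cotype $\{q\}$.

We need the following textbook facts. Here $\delta$ is the Weyl distance, $\ell$ is the word length and $W_J=\langle J\rangle$. A generator $q$ is a \emph{left descent} of $w$ if $\ell(qw)<\ell(w)$, and a \emph{right descent} if $\ell(wq)<\ell(w)$. The \emph{support} of $w$ is the set of letters in any of its reduced words.

\begin{enumerate}[label={\upshape(F\arabic*)}, leftmargin=*]
\item\label{F:links} \cite[Ch.~4]{AB} The link of a simplex of cotype $J$ is a building of type $W_J$. If $|J|\geq 3$, it is connected and simply-connected. If $J=\{q,r\}$, it is a bipartite graph of girth $2m_{qr}$, and it is complete bipartite if $m_{qr}=2$.

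\item\label{F:delta} \cite[Ch.~5]{AB} Chambers $x,y$ have the same face of cotype $J$ if and only if $\delta(x,y)\in W_J$. We have $\delta(x,z)=\delta(x,y)\delta(y,z)$ whenever the lengths of the two factors add. If $q$ is a left descent of $\delta(x,y)$, then some chamber $q$--adjacent to $x$ is closer to $y$, and symmetrically for right descents. As $x$ and $y$ range over two residues of type $I$, the element $\delta(x,y)$ stays in one double coset of $W_I$.

\item\label{F:coset} \cite[\S2.3]{AB} Each double coset of $W_I$ contains a unique element $w$ without left or right descents in $I$. It satisfies $\ell(gw)=\ell(wg)=\ell(g)+\ell(w)$ for $g\in W_I$. Moreover, by Kilmoyer's theorem, $W_I\cap wW_Iw^{-1}=W_Q$, where $Q=I\cap wIw^{-1}$.

\item\label{F:commute} If $qw=wq'$ with $q,q'\in S$ and $q$ is not in the support of $w$, then $q$ commutes with every letter of that support.
\end{enumerate}

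For \ref{F:commute}, comparing supports gives $q'=q$. By Tits' solution of the word problem \cite[\S2.3]{AB}, braid moves carry a reduced word $qw$ to $wq$. They preserve the property that $q$ occurs once and commutes with all the letters preceding it.

\begin{defin}
If there is an exponent $2$, name the generators so that $m_{st}=2$. A simplex of $X$ is then \emph{special} if its cotype is $\{t\}$, or is $\{r,t\}$ with $r\neq t$ and $m_{rt}\leq 5$. For special $\tau$, let $V(\tau)$ be the finite set of $t$--vertices in the link of $\tau$. If there is no exponent $2$, then no simplex is special.
\end{defin}

Special simplices are nonempty and have no $t$--vertex. Simplices of cotype $\{s,t\}$ are special, and their links are complete bipartite. Hence
\begin{equation}\label{eq:square}
V(\pi)=V(\rho)\quad\text{if $\rho$ has cotype $\{s,t\}$ and $\pi\supset\rho$ is a $t$--panel.}
\end{equation}

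\begin{constr}\label{constr}
For a simplex $\tau$ of $X$, put $\sys\tau=\tau\cup V(\tau)$ if $\tau$ is special, and $\sys\tau=\tau$ otherwise. Let $\sys X$ be the simplicial complex consisting of all the subsets of all the $\sys\tau$.
\end{constr}

Directly from the definition,
\begin{equation}\label{eq:old}
\text{if $\sigma\subset\sys\tau$ has at most one $t$--vertex, then $\sigma\cup\tau$ is a simplex of $X$.}
\end{equation}
So $\sys X$ contains $X$ and has the same vertices. Each \emph{new edge} joins two $t$--vertices at distance $2$ in $X$. Thus $X\subset\sys X$ is a quasi-isometry. Type preserving automorphisms of $X$ clearly act on $\sys X$.

\begin{exa}
Let $X$ be the Coxeter complex of type $(2,3,6)$, with $S=\{r,s,t\}$. If $m_{rt}=6$, then the special vertices are those of degree $4$, and the square around each of them receives the diagonal joining its vertices of degree $6$. This is the complex of \cite[\S4]{PS}. If $m_{rt}=3$, then the other diagonals are added. They form triangles around the vertices of degree $6$, which are now special too, so these triangles are filled. In rank $4$ both situations can occur in vertex links of the same building.
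\end{exa}

\section{New edges}\label{sec:edges}

In this section $m_{st}=2$. For a new edge $vv'$, let $P=P(v,v')$ be the nonempty set of special simplices $\tau$ with $v,v'\in V(\tau)$.

\begin{lemma}\label{lem:key}
If $|P|>1$, then there is a simplex $\rho$ of cotype $\{s,t\}$ such that $P$ consists exactly of the special faces of the $t$--panels containing $\rho$.
\end{lemma}

\begin{proof}
Let $I=S-\{t\}$. The Weyl distances from chambers containing $v$ to chambers containing $v'$ lie in one double coset of $W_I$. Let $w\neq 1$ be its element given by \ref{F:coset}, and let $Q=I\cap wIw^{-1}$.

For $\tau\in P$ of cotype $J$, choose chambers $x_\tau\supset\tau\cup\{v\}$ and $x'_\tau\supset\tau\cup\{v'\}$ as close to each other as possible. Then $\delta(x_\tau,x'_\tau)$ lies in $W_J$, so its descents lie in $J$. By \ref{F:delta} and minimality, none of them lies in $J-\{t\}$. Hence $\delta(x_\tau,x'_\tau)=w$. In particular, either $w=t$ or $w$ has support $\{r,t\}$ with $r\neq s,t$.

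For $\tau,\kappa\in P$, the elements $g=\delta(x_\tau,x_\kappa)$ and $g'=\delta(x'_\tau,x'_\kappa)$ lie in $W_I$. By \ref{F:delta} and \ref{F:coset},
\[
gw=\delta(x_\tau,x'_\kappa)=wg',\qquad\text{so}\qquad g\in W_Q.
\]

Suppose that $w$ has support $\{r,t\}$. Then all the elements of $P$ have cotype $\{r,t\}$. No third generator commutes with both $r$ and $t$, so $Q\subset\{r\}$ by \ref{F:commute}. Thus $x_\tau$ and $x_\kappa$ have the same face of cotype $\{r,t\}$, that is $\tau=\kappa$. This contradicts $|P|>1$.

Hence $w=t$, and $Q\subset\{s\}$ by \ref{F:commute}. So all the $x_\tau$ have the same face $\rho$ of cotype $\{s,t\}$, and each $\tau\in P$ is a face of the $t$--panel $x_\tau\cap x'_\tau\supset\rho$. In particular $v,v'\in V(\rho)$. Conversely, if $\tau$ is a special face of a $t$--panel $\pi\supset\rho$, then $V(\tau)\supset V(\pi)=V(\rho)$ by \eqref{eq:square}, so $\tau\in P$.
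\end{proof}

We regard $P$ as a full subcomplex of the barycentric subdivision $X'$. If $|P|>1$, then it has three kinds of vertices: the \emph{root} $\rho$, the $t$--panels containing $\rho$, and the remaining ones, which we call \emph{tips}. A tip has cotype $\{r,t\}$ with $r\neq s$ and $m_{rt}\leq 5$. It has an $s$--vertex, so it lies in only one of these panels. Therefore $P$ is a tree, in which the root is joined to the panels and each panel is joined to its tips. Consequently,
\begin{equation}\label{eq:diam}
\begin{gathered}
\text{a subtree of $P$ has diameter $\leq 4$, and it has diameter $\leq 2$}\\
\text{unless it contains both the root and a tip.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:subtree}
For any vertex $u$ of $X$, the full subcomplex $P_u\subset P$ spanned by $\{\tau\in P: u\in\sys\tau\}$ is empty or a subtree.
\end{lemma}

\begin{proof}
We can assume that $|P|>1$ and that $P_u$ is nonempty. If $u\in\sys\rho$, then by \eqref{eq:square} the subcomplex $P_u$ contains the root and all the panels, so it is connected. If $u\notin\sys\rho$ is not a $t$--vertex, then it is the $s$--vertex of a unique panel of $P$, and $P_u$ consists of that panel and its tips.

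Finally, let $u\notin\sys\rho$ be a $t$--vertex. By \eqref{eq:square}, the subcomplex $P_u$ consists of tips. Suppose that it contains distinct tips $\tau_1,\tau_2$, of cotypes $\{r_1,t\}$ and $\{r_2,t\}$. Then they are also tips of $P(v,u)$, whose root $\rho'$ differs from $\rho$ since $u\in V(\rho')$. Consider the chambers
\[
x_i=\rho\cup\tau_i\cup\{v\},\qquad y_i=\rho'\cup\tau_i\cup\{v\}\qquad(i=1,2).
\]
We have $\delta(x_i,y_i)=r_i$, and both $\delta(x_1,x_2)$ and $\delta(y_1,y_2)$ lie in $\{1,s\}$. If $y_1=y_2$, then $r_1\neq r_2$, because $\tau_1\neq\tau_2$. So the gallery $x_1,y_1,y_2,x_2$ has reduced type $r_1r_2$ or $r_1sr_2$, the latter being reduced as $m_{r_1s}\geq 3$. This contradicts $\delta(x_1,x_2)\in\{1,s\}$. Thus $P_u$ is a single vertex.
\end{proof}

\begin{cor}\label{cor:new}
The link in $\sys X$ of a new edge is $6$--large.
\end{cor}

\begin{proof}
The link of $vv'$ is the union of the simplices $\sys\tau-\{v,v'\}$ over $\tau\in P$. By Remark~\ref{rem:nerve} it is a nerve of subtrees $P_u$ of the tree $P$, so Lemma~\ref{lem:trees} applies.
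\end{proof}

\section{Systolization of the Coxeter realization}\label{sec:links}

\begin{prop}\label{prop:links}
Let $\sigma$ be a simplex of $X$ of corank $\geq 2$, possibly empty. Then its link $\sys L$ in $\sys X$ is $6$--large. If the corank is $\geq 3$, then $\sys L$ is systolic.
\end{prop}

\begin{proof}
We use induction on the corank. If there is no exponent $2$, then $\sys X=X$, and the proposition follows at once from \ref{F:links} and Theorem~\ref{thm:JS}. So let $m_{st}=2$.

Suppose first that $\sigma$ is special, so that it has corank $2$. Let $\Gamma$ be the tree obtained by joining $\sigma$ to each $t$--panel containing it. Then $\sys L$ is the union of the simplices $\sys\tau-\sigma$ over the vertices $\tau$ of $\Gamma$. A vertex of $\sys L$ lies either in $\sys\sigma$ or in exactly one of these panels. Hence Remark~\ref{rem:nerve} presents $\sys L$ as a nerve of subtrees of $\Gamma$, and Lemma~\ref{lem:trees} applies.

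From now on $\sigma$ is not special. Let $L$ be its link in $X$, and let $\sigma_0$ be $\sigma$ with its $t$--vertex removed, if it has one. Then $\sigma_0$ is not special either. By \eqref{eq:old}, any special simplex $\kappa$ with $\sigma\subset\sys\kappa$ has the form $\sigma_0\cup\tau$ for a nonempty simplex $\tau$ of $L$. It follows that $\sys L$ is the union of the simplices
\[
\sys{\sigma_0\cup\tau}-\sigma,
\]
where $\tau$ ranges over the nonempty simplices of $L$, that is over the vertices of the barycentric subdivision $L'$. By Remark~\ref{rem:nerve}, the link $\sys L$ is the nerve of the full subcomplexes $T_u\subset L'$ spanned by $\{\tau: u\in\sys{\sigma_0\cup\tau}\}$, for $u$ a vertex of $\sys L$.

We claim that every $T_u$ is connected. Moreover, if $\sigma$ has corank $2$ and $m$ is the exponent of its cotype, then we claim that $T_u$ is a tree of diameter $\leq 4$, and of diameter $\leq 2$ unless $m\geq 6$.

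Suppose that $u\in L$. Then $T_u$ contains the star of $u$ in $L'$. It can have another vertex $\tau$ only if $u$ is a $t$--vertex and $u\in V(\sigma\cup\tau)$. In that case $\tau$ is joined in $T_u$ to $\tau\cup\{u\}$, and hence to $u$. So $T_u$ is connected. In corank $2$, it is the star of $u$ in $L'$ or, for a $t$--vertex $u$, the subdivided star of $u$ in $L$. In the latter case $t$ belongs to the cotype of $\sigma$, so $m\geq 6$ because $\sigma$ is not special.

Suppose that $u\notin L$. By \eqref{eq:old}, both $u$ and some $v\in\sigma$ are $t$--vertices. The map $\tau\mapsto\sigma_0\cup\tau$ identifies $T_u$ with the part of the tree $P=P(v,u)$ spanned by the simplices containing $\sigma_0$. This part is $\bigcap_{y\in\sigma_0}P_y$, which is a subtree by Lemma~\ref{lem:subtree}. By \eqref{eq:diam} its diameter is $\leq 4$. If the diameter exceeds $2$, then $\sigma_0$ is a face of the root and of a tip, say of cotype $\{r,t\}$. In corank $2$ this forces $\sigma$ to have cotype $\{r,s\}$. Since $m_{rt}\leq 5$, condition \eqref{eq:hyp} gives $m=m_{rs}\geq 6$. This proves the claim.

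Let $\sigma$ have corank $2$. As $\sigma$ is not special, we have $m\geq 3$. The graph $L'$ has girth $4m$. Lemma~\ref{lem:trees} applies with $D=2$ if $m\leq 5$, since $10<12\leq 4m$, and with $D=4$ if $m\geq 6$, since $20<24\leq 4m$. Thus $\sys L$ is $6$--large.

Let $\sigma$ have corank $\geq 3$. The $T_u$ cover $L'$, because the stars of the vertices of $L$ do. By \ref{F:links} and Lemma~\ref{lem:pi1}, the complex $\sys L$ is connected and simply-connected. The link of a vertex $u$ in $\sys L$ is the link of $\sigma\cup\{u\}$ in $\sys X$. If $u\in L$, it is $6$--large by induction. Otherwise $\sigma\cup\{u\}$ contains a new edge, and its link is $6$--large by Corollary~\ref{cor:new}. Hence $\sys L$ is systolic, and it is $6$--large by Theorem~\ref{thm:JS}.
\end{proof}

Taking $\sigma=\emptyset$ we obtain the first part of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:Coxeter}
The complex $\sys X$ is $6$--large and is a systolization of $X$.
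\end{cor}

\section{Systolization of the Davis realization}\label{sec:Davis}

Call a simplex of $X$ \emph{spherical} if its cotype generates a finite group. These simplices are the vertices of $X_D$, and they include the chambers and the special simplices. The complex $X_D$ is locally finite, and it is contractible by \cite{Davis}. Its type preserving automorphisms are those of the underlying chamber system, so they act on $X$ and $\sys X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Coxeter realization is covered by Corollary~\ref{cor:Coxeter}. Let $\sys X_D$ be the full subcomplex of the face complex $\sys X^f$ spanned by the spherical simplices of $X$. It contains $X_D$, has the same vertices, and is invariant under type preserving automorphisms. By Corollary~\ref{cor:Coxeter} and Lemma~\ref{lem:face} it is $6$--large, and so are its vertex links.

Every simplex of $\sys X$ lies in some $\sys\tau$ with $\tau$ spherical. Hence, by Remark~\ref{rem:nerve}, the complex $\sys X_D$ is the nerve of the full subcomplexes $K_\sigma\subset X_D$ spanned by $\{\tau:\sigma\subset\sys\tau\}$, for spherical $\sigma$. These cover $X_D$, since a chain of simplices with smallest element $\sigma$ lies in $K_\sigma$. If $\tau$ is a vertex of $K_\sigma$, then by \eqref{eq:old} the sequence $\tau,\ \sigma\cup\tau,\ \sigma$ is a path in $K_\sigma$. So each $K_\sigma$ is connected. By Lemma~\ref{lem:pi1}, the complex $\sys X_D$ is connected and simply-connected, hence systolic.

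The same paths show that vertices adjacent in $\sys X_D$ are at distance $\leq 4$ in $X_D$. Thus $X_D\subset\sys X_D$ is a quasi-isometry, and $\sys X_D$ is a locally finite systolization of $X_D$. A geometric, type preserving action on $X_D$ has finite vertex stabilizers and finitely many orbits of vertices, so its extension to $\sys X_D$ is geometric as well. In particular this applies to the action of $W$ on the Davis realization of its Coxeter complex.
\end{proof}

\begin{thebibliography}{CMV23}

\bibitem[AB08]{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings. Theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[Bj\"o03]{Bj} A.~Bj\"orner, \emph{Nerves, fibers and homotopy groups}, J. Combin. Theory Ser. A \textbf{102} (2003), 88--93.

\bibitem[CMV23]{CMV} M.~Cumplido, A.~Martin and N.~Vaskou, \emph{Parabolic subgroups of large-type Artin groups}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023); arXiv:2012.02693.

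\bibitem[Dav98]{Davis} M.~W.~Davis, \emph{Buildings are $\mathrm{CAT}(0)$}, in: Geometry and cohomology in group theory, London Math. Soc. Lecture Note Ser. 252, Cambridge Univ. Press, 1998, 108--123.

\bibitem[Gav74]{Ga} F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.

\bibitem[Hag03]{H} F.~Haglund, \emph{Complexes simpliciaux hyperboliques de grande dimension}, preprint, 2003.

\bibitem[HM14]{HMP} R.~G.~Hanlon and E.~Mart\'inez-Pedroza, \emph{Lifting group actions, equivariant towers and subgroups of non-positively curved groups}, Algebr. Geom. Topol. \textbf{14} (2014), 2783--2808.

\bibitem[J\'S06]{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 1--85.

\bibitem[J\'S10]{JS3} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Non-positively curved developments of billiards}, J. Topol. \textbf{3} (2010), 63--80.

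\bibitem[KSS20]{KSS} A.~Karrer, P.~Schwer and K.~Struyve, \emph{The triangle groups $(2,4,5)$ and $(2,5,5)$ are not systolic}, Graphs Combin. \textbf{36} (2020); arXiv:1812.08567.

\bibitem[OP18]{OP} D.~Osajda and T.~Prytu\l a, \emph{Classifying spaces for families of subgroups for systolic groups}, Groups Geom. Dyn. \textbf{12} (2018); arXiv:1604.08478.

\bibitem[PS16]{PS} P.~Przytycki and P.~Schwer, \emph{Systolizing buildings}, Groups Geom. Dyn. \textbf{10} (2016), 241--277; arXiv:1310.5525.

\bibitem[Wil17]{Wilks} A.~Wilks, \emph{The $(2,4,5)$ triangle Coxeter group is not systolic}, arXiv:1706.08019.

\bibitem[Wis03]{Wise} D.~T.~Wise, \emph{Sixtolic complexes and their fundamental groups}, preprint, 2003.

\bibitem[Zad14]{Za} G.~Zadnik, \emph{Finitely presented subgroups of systolic groups are systolic}, Fund. Math. \textbf{227} (2014), 187--196.

\end{thebibliography}

\end{document}
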